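# A short proof of the Bonatti–Gómez-Mont–Vila theorem on Riccati foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bonatti, Gómez-Mont and Vila-Freyer gave conditions under which the foliated geodesic flow of a Riccati foliation has an SRB measure whose basin has full measure. We prove their result at full strength using two scalar functions: a ratio of norms, and the horizontal displacement of a geodesic in a cusp. No determinant cocycle, induced cocycle or estimate of cusp excursions is needed. We also give short proofs for their two families of examples.

## 1. Statement

Let $S=\Gamma\backslash\mathbb H$ be a hyperbolic Riemann surface of finite area. Let $X=T^1S$, with geodesic flow $\varphi_t$ and Liouville probability measure $m$. A representation $\rho:\Gamma\to GL_n(\mathbb C)$, $n\ge2$, defines a vector bundle and a linear flow over $\varphi_t$:
$$E=\Gamma\backslash(T^1\mathbb H\times\mathbb C^n),\qquad A^t[v,w]=[\varphi_tv,w].$$
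We write $A^t_v$ for the restriction of $A^t$ to $E_v$. The induced flow $\Phi_t$ on $P=\mathbb P(E)$ is the *foliated geodesic flow* of the Riccati foliation.

A *norm* means a continuous Hermitian norm on $E$. Given $v\in X$, a limit as $t\to\pm\infty$ holds *along returns* if it holds along every sequence $t_k\to\pm\infty$ for which $\varphi_{t_k}v$ stays in a compact set. Any two norms are comparable over compact sets, so the limits below do not depend on the norm.

Suppose that $E=F\oplus G$ is a measurable invariant splitting over an invariant conull subset of $X$, with $\dim F=1$. Put
$$r(v,t)=\frac{\|A^t|_{G_v}\|}{\|A^t|_{F_v}\|}.$$
The section $\sigma^+=\mathbb P(F)$ is a *section of largest expansion* if $r(v,t)\to0$ along returns as $t\to+\infty$, for all $v$ in that subset. Testing on a basis of $G_v$ shows that this is Definition 3.2 of [BGV]. Replacing $+\infty$ by $-\infty$ defines a *section of largest contraction* $\sigma^-$.

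The *basin* of an invariant probability $\mu$ on $P$ is the set of $p$ such that
$$\lim_{T\to+\infty}\frac1T\int_0^T h(\Phi_tp)\,dt=\int h\,d\mu\qquad\text{for all }h\in C_c(P).$$
The measure is *SRB* if its basin has positive Lebesgue measure. As in [BGV, Definition 4.4], we call $\rho$ *integrable* if $\log^+\|A_v^{\pm1}\|\in L^1(m)$ for some norm.

**Main Theorem** ([BGV], Theorems 1, 3, 4 and Corollary 2).

1. *If $\sigma^+$ is a section of largest expansion, then $\mu^+=\sigma^+_*m$ is invariant and ergodic, and its basin has full Lebesgue measure. In particular it is the unique SRB measure. If $\sigma^-$ is a section of largest contraction, the same holds for $\mu^-=\sigma^-_*m$ in negative time. No integrability is assumed.*

2. *If $\rho$ is integrable, its Lyapunov exponents exist and are almost everywhere constant. Counted with multiplicity, they are symmetric about $0$. The following are equivalent:*
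   - *there is a section of largest expansion;*
   - *the largest exponent is positive and simple;*
   - *the smallest exponent is negative and simple;*
   - *there is a section of largest contraction.*

   *In that case the two extreme Lyapunov lines give such sections.*

3. *The representation $\rho$ is integrable if and only if, for every cusp, all eigenvalues of the monodromy have modulus $1$.*

Thus, if the cusp eigenvalues have modulus $1$ and the largest exponent is simple, almost every orbit has past statistics $\mu^-$ and future statistics $\mu^+$. Parts 1 and 3 and their proofs also apply when $n=1$.

## 2. Previous proofs and what is new

The only complete earlier proof I know is that of [BGV]. Later work such as [AH] quotes its integrability criterion.

Eskin, Kontsevich, Möller and Zorich [EKMZ, §2] give a short proof of sufficiency in part 3. They prove necessity for one particular norm, which they call the constant norm. Part 3 requires excluding *every* continuous norm, however it behaves in the cusp, and that is the harder direction.

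The present proof compares with these as follows.

- **Part 3.** The proof in [BGV, §5] rewrites Liouville measure in excursion coordinates, proves an equivalence with the integrability of an entrance-to-exit cocycle, interpolates a norm along each excursion, and estimates the length and winding of excursions. All four steps disappear. For necessity, we integrate one coboundary identity over the sets $\{1\le y\le R\cos\theta\}$. This handles all norms at once, and to my knowledge it is new. Sufficiency is the estimate of [EKMZ], applied directly to a continuous norm.

- **Part 2.** The proof in [BGV, §4.2] uses a determinant cocycle on the top Lyapunov space, a positivity theorem for divergent Birkhoff sums, and an induced cocycle when $S$ is noncompact. We replace all three by the submultiplicativity of $r$, with no case distinction. The recurrence idea is due to Atkinson [At] and, in subadditive form, to Climenhaga, Morris and Dai (see [D, §2.2]). The version here needs decay only along returns, and sampling at multiples of one integer removes the recursive selection of times in [D].

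- **Part 1.** This step was already short in [BGV]. I keep its idea and claim only a more economical presentation.

The proof of the Main Theorem uses three classical results, all also used in [BGV]:

- Birkhoff's ergodic theorem.
- Hopf's theorem [H]: the flow $\varphi_t$ is ergodic for $m$.
- Oseledets' theorem [O], for the invertible map $\varphi_1$: if $\log^+\|A^{\pm1}_v\|\in L^1(m)$, then almost everywhere there is a measurable splitting $E_v=\bigoplus_\lambda E_v^\lambda$, with measurable real exponents $\lambda$, such that $j^{-1}\log|A^jw|\to\lambda$ for $0\ne w\in E^\lambda_v$ as the integer $j\to\pm\infty$.

## 3. Proof of the Main Theorem

### Part 1: the SRB measure

Since $\Phi_t\sigma^+=\sigma^+\varphi_t$, the measure $\mu^+$ is invariant and ergodic. The space $C_c(P)$ is separable, so the basin $\mathcal B$ is Borel and, by Birkhoff's theorem, contains $\sigma^+(v)$ for almost every $v$.

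Fix such a $v$, and let $p=[f+g]$ with $0\ne f\in F_v$ and $g\in G_v$. Then
$$\sin\angle\big(\Phi_tp,\Phi_t\sigma^+(v)\big)\le\frac{|A^tg|}{|A^tf|}\le r(v,t)\frac{|g|}{|f|}\longrightarrow0\quad\text{along returns}.$$
Any $h\in C_c(P)$ vanishes on the fibres outside some compact $K\subset X$, and is uniformly continuous over $K$. Hence $h(\Phi_tp)-h(\Phi_t\sigma^+(v))\to0$ as $t\to+\infty$, and $p\in\mathcal B$.

So $\mathcal B$ contains the complement of a hyperplane in almost every fibre, and has full measure by Fubini's theorem. Uniqueness follows because distinct measures have disjoint basins. Reversing time gives the statement for $\sigma^-$. ∎

### Part 2: Lyapunov exponents

*The exponents of the flow.* While $\varphi_tv$ lies in a fixed compact set, $|A^tw|$ and $|A^{\lfloor t\rfloor}w|$ are uniformly comparable. So Oseledets' theorem gives, for $0\ne w\in E^\lambda_v$,
$$t^{-1}\log|A^tw|\longrightarrow\lambda\quad\text{along returns, as }t\to\pm\infty.\tag{1}$$
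Almost every orbit is recurrent in both directions. Over such an orbit, (1) characterises $E_v^\lambda\setminus\{0\}$, because a vector with components in several Lyapunov spaces has different forward and backward limits. The splitting is therefore flow invariant. By ergodicity, the exponents and their multiplicities are almost everywhere constant.

The flip $[v,w]\mapsto[-v,w]$ covers an $m$-preserving map and conjugates $A^t$ to $A^{-t}$. It sends $E_v^\lambda$ to $E_{-v}^{-\lambda}$, and it exchanges sections of largest expansion and contraction. So the spectrum is symmetric. Since $n\ge2$, the largest exponent $\Lambda$ is positive whenever it is simple.

It remains to show that $\Lambda$ is simple exactly when a section of largest expansion exists. If $\Lambda$ is simple, then by (1) we may take $F=E^\Lambda$ and $G=\bigoplus_{\lambda<\Lambda}E^\lambda$.

*Largest expansion implies simplicity.* Since $F$ is a line,
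$$r(v,s+t)\le r(v,s)\,r(\varphi_sv,t).\tag{2}$$
Fix a compact set $K$ with $m(K)>0$. The sets
$$B_N=\{v\in K:\ r(v,j)\le\tfrac12\text{ for every integer }j\ge N\text{ with }\varphi_jv\in K\}$$
cover almost all of $K$. Choose $N\ge1$ with $m(B_N)>0$.

By Birkhoff's theorem, the frequency of visits to $B_N$ under $\varphi_N$ has integral $m(B_N)>0$. So there is a point $v$, at which both splittings are defined, whose visit times $t_0<t_1<\cdots$ in $N\mathbb N$ satisfy $t_k/k\to c\in(0,\infty)$. These times are at least $N$ apart, so (2) gives
$$r(v,t_k)\le 2^{-k}\,r(v,t_0).$$
Vectors of $F_v$ grow at exponential rate at most $\Lambda$. Hence, along $(t_k)$, vectors of $G_v$ grow at rate at most $\Lambda-(\log2)/c$. Thus $E_v^\Lambda$ meets the hyperplane $G_v$ only in $0$, and so it is a line. ∎

### Part 3: integrability

The functions $\log^+\|A_v^{\pm1}\|$ are continuous, so only the cusps matter. Choose disjoint cusp neighbourhoods. Write a given one as $\{x+iy:y\ge1\}/\langle\tau\rangle$, where $\tau(z)=z+\ell$.

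We work on the cover $Y=\langle\tau\rangle\backslash T^1\mathbb H$ of $X$, whose subset $\{y\ge1\}$ embeds in $X$. Let $\theta$ be the angle of a vector with the positive horizontal direction. Liouville measure on $Y$ is a constant multiple of $y^{-2}dx\,dy\,d\theta$. In unit time, $\log y$ changes by at most $1$.

Let $\delta(v)$ be the horizontal displacement from $v$ to $\varphi_1v$, measured in $\mathbb H$. The maps $z\mapsto az+b$, with $a>0$ and $b\in\mathbb R$, are isometries. Hence
$$\delta=y\,\psi(\theta),\tag{3}$$
where $\psi$ is continuous, and positive when $\cos\theta>0$.

Choose a matrix $L$ with $\rho(\tau)=e^{\ell L}$. The usual change of frame $w\mapsto e^{-xL}w$ trivialises the bundle over $Y$. In this frame
$$A^1_v=e^{-\delta(v)L},\qquad A^{-1}_v=e^{-\delta(-v)L}.\tag{4}$$
Both directions now come from one fact: at infinity, $\log y$ is integrable against $y^{-2}dy$, while $y$ is not.

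*Sufficiency.* If the eigenvalues of $\rho(\tau)$ have modulus $1$, those of $L$ are purely imaginary. So $\|e^{sL}\|\le C(1+|s|)^{n-1}$ for real $s$. Over each cusp take the standard norm in the frame above, and extend it continuously over the rest of $X$. By (3) and (4), $\log^+\|A_v^{\pm1}\|=O(\log y)$ for $y\ge e$. This is integrable.

*Necessity.* Let $|\cdot|$ be any norm for which $\rho$ is integrable. Let $Lw=\alpha w$ with $w\ne0$. We must show that $\operatorname{Re}\alpha=0$.

Regard $w$ as a constant section in our frame, and put $u(v)=\log|w|_v$. This is a continuous function on $Y$. By (4),
$$\beta(v):=\log\frac{|A_v^1w|_{\varphi_1v}}{|w|_v}=u(\varphi_1v)-u(v)-(\operatorname{Re}\alpha)\,\delta(v).\tag{5}$$
The function $\beta$ is integrable on $\{y\ge1\}$, because
$$-\log^+\|A^{-1}_{\varphi_1v}\|\le\beta(v)\le\log^+\|A^1_v\|.$$

Consider the compact set
$$U_R=\{1\le y\le R\cos\theta\}\subset Y.$$
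The condition $y\le R\cos\theta$ is flow invariant: it says that the geodesic runs to the right along a semicircle of Euclidean radius at most $R$. So orbits enter and leave $U_R$ only through $y=1$. Consequently $U_R$ and $\varphi_1U_R$ differ only inside the compact set $Q=\{e^{-1}\le y\le e\}$, which does not depend on $R$.

Integrating (5) over $U_R$, and using the invariance of Liouville measure, we obtain
$$|\operatorname{Re}\alpha|\int_{U_R}\delta\ \le\ \Big|\int_{\varphi_1U_R}u-\int_{U_R}u\Big|+\int_{U_R}|\beta|\ \le\ \int_Q|u|+\int_{\{y\ge1\}}|\beta|.$$
The right side is finite and independent of $R$. But by (3) and monotone convergence, $\int_{U_R}\delta$ tends, as $R\to\infty$, to a positive multiple of
$$\int_{-\pi/2}^{\pi/2}\psi(\theta)\,d\theta\int_1^\infty\frac{dy}{y}=\infty.$$
Hence $\operatorname{Re}\alpha=0$. This completes the proof of the Main Theorem. ∎

## 4. The two families of examples

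The two remaining theorems in the introduction of [BGV] give examples to which part 1 applies. They are not needed above, but we prove them for completeness.

**Proposition A** ([BGV], Theorem 6). *Let $\rho:\Gamma\to SL_2(\mathbb R)$ lift the inclusion $\Gamma\subset PSL_2(\mathbb R)$. Then there are smooth sections $\sigma^\pm$ of largest expansion and contraction on all of $X$. If $S$ is compact, $\sigma^+(X)$ is a hyperbolic attractor and $\sigma^-(X)$ a hyperbolic repellor, with basins $P\setminus\sigma^-(X)$ and $P\setminus\sigma^+(X)$ respectively.*

*Proof.* Use the standard identification $T^1\mathbb H=PSL_2(\mathbb R)$, in which $\varphi_tg=ga_t$ with $a_t=\operatorname{diag}(e^{t/2},e^{-t/2})$. Up to sign, the vector $g^{-1}w$ depends only on $[g,w]\in E$, and $A^t$ multiplies it by $a_t^{-1}$. The coordinate axes therefore give a smooth invariant splitting with $r(v,t)=e^{-t}$. Projectivising,
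$$P\cong X\times\mathbb{CP}^1,\qquad\Phi_t(v,\zeta)=(\varphi_tv,e^{-t}\zeta).$$
Take $\sigma^+=0$ and $\sigma^-=\infty$. All the claims follow, since $\varphi_t$ is Anosov when $S$ is compact. ∎

**Proposition B** ([BGV], Theorem 5). *Suppose that $S$ is noncompact, $n=2$, and the projectivisation of $\rho$ is an isomorphism onto a Schottky group. Then there are sections of largest expansion and contraction that are continuous on a conull set.*

*Proof.* **Discs.** By hypothesis $\Gamma$ has a free basis with the following property. To the basis elements and their inverses correspond disjoint closed discs $D_a\subset\mathbb{CP}^1$ such that $\rho(a)(\mathbb{CP}^1\setminus D_{a^{-1}})=\operatorname{int}D_a$. Let $\Omega$ be the complement of all these discs.

If the reduced word of $\gamma$ begins with $a_1\cdots a_N$, then
$$\rho(\gamma)\Omega\subset\rho(a_1\cdots a_{N-1})D_{a_N}.\tag{6}$$
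For $b\ne a^{-1}$, the map $\rho(a)$ sends $D_b$ into a compact subset of $\operatorname{int}D_a$. By the Schwarz lemma it contracts the Poincaré metrics of these discs by a uniform factor less than $1$. So the diameters of the discs in (6) tend to $0$ uniformly as $N\to\infty$.

**The boundary map.** As $S$ is noncompact, $\mathbb H$ is tiled by the translates of an ideal fundamental polygon $\Pi$. Fix $o\in\operatorname{int}\Pi$, and let $q$ bound the word lengths of the side pairings.

Let $z\in\partial\mathbb H$ lie outside the countable set of vertices. The ray from $o$ to $z$ crosses infinitely many sides. The half-planes $H_1\supset H_2\supset\cdots$ beyond these sides have empty intersection, by local finiteness. Their closures are neighbourhoods of $z$ in $\overline{\mathbb H}$.

Fix $N$. For large $j$, every tile $\gamma\Pi$ in $H_j$ has $\gamma$ of word length at least $N+q$. Adjacent tiles in $H_j$ then share their first $N$ letters. Since $H_j$ is connected, all its tiles do. By (6), there is a point $\xi(z)$ with
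$$\rho(\gamma)p\to\xi(z)\quad\text{as }\gamma o\to z,\quad\text{for every }p\in\Omega.\tag{7}$$
The map $\xi$ is equivariant by (7). It is continuous because the first $N$ letters are locally constant in $z$.

**The splitting.** Write $v_\pm$ for the endpoints of the geodesic of $v\in T^1\mathbb H$. Put $F_v=\xi(v_-)$ and $G_v=\xi(v_+)$. These invariant lines are distinct almost everywhere. Otherwise ergodicity and Fubini's theorem would make $\xi$ almost everywhere constant, and the Schottky group would fix a point. That is impossible, since it is free nonabelian and point stabilisers are solvable.

Let $t_k\to+\infty$ be a sequence of returns. Choose $\gamma_k$ so that $\gamma_k^{-1}\varphi_{t_k}v$ stays in a compact subset of $T^1\mathbb H$. Then $\gamma_ko\to v_+$, and $|A^{t_k}w|$ is uniformly comparable to the Euclidean norm of $\rho(\gamma_k)^{-1}w$.

Following a standard device of Furstenberg, let $M\ne0$ be any limit point of $\rho(\gamma_k)^{-1}/\|\rho(\gamma_k)^{-1}\|$. By (7), $M$ maps the line $G_v$ into every line $p\in\Omega$. Hence $\ker M=G_v$, and $M$ does not vanish on $F_v$. Therefore $r(v,t_k)\to0$.

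So $\sigma^+(v)=\xi(v_-)$ is a section of largest expansion. By time reversal, $\sigma^-(v)=\xi(v_+)$ is a section of largest contraction. Both are continuous where defined. ∎
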